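\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[round]{natbib}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\gft}{\mathrm{gft}}
\newcommand{\Xinfo}{\mathcal X_{\mathrm{info}}}

\title{A Short Proof of the Regret Rate for H\"older Means\\
in Repeated Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{bcc} recently determined the minimax regret of repeated bilateral trade
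when a trade is scored by a H\"older mean, of order $\lambda\in(0,1]$, of the
two traders' gains. For independent valuations with densities bounded by $L$,
it is $\widetilde\Theta(T^{2/3})$ after $T$ rounds. We give a short
self-contained proof, with better constants in both directions. The H\"older
mean is itself a bivariate distribution function, so the expected reward is a
weighted average of products of acceptance probabilities. By concavity, a price
$i$ grid steps away has weight at most $1/(1+i)$. We therefore run phased
elimination and post each price in inverse proportion to one plus its distance
from the surviving prices. One application of McDiarmid's inequality to the
plug-in estimator gives regret at most $31\,T^{2/3}(L\log(eT))^{1/3}$ for all
$\lambda\in[0,1]$. The argument needs no kernel estimate, no truncation and no
case distinction on $\lambda$. The lower bound comes from an instance with two
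towers per trader, whose reward gaps can be checked by hand.
\end{abstract}

\section{Introduction}

In repeated bilateral trade, a learner offers a price $P_t\in[0,1]$ in each
round $t$ to a new seller and a new buyer, whose valuations $S_t,B_t\in[0,1]$
are hidden. It sees only which of the two accept. When both do, they trade and
gain $P_t-S_t$ and $B_t-P_t$. \citet{bcc} score this outcome by a H\"older mean
of the two gains,
\begin{equation}\label{eq:mean}
M_\lambda(x,y):=\left(\frac{x^\lambda+y^\lambda}{2}\right)^{1/\lambda}
\quad(0<\lambda\le1),
\qquad
M_0(x,y):=\sqrt{xy}.
\end{equation}
The order $\lambda$ moves the objective from Nash fairness at $0$ to efficiency
at $1$. Their main result is that the minimax regret has order $T^{2/3}$, up to
logarithmic factors, for independent valuations with bounded densities. The
purpose of this paper is to prove that result simply.

\subsection{Contributions}

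Theorem~\ref{thm:upper} shows that one deterministic algorithm has regret at
most
\[
31\,T^{2/3}\bigl(L\log(eT)\bigr)^{1/3}
\]
for every order $\lambda\in[0,1]$, density bound $L\ge1$ and horizon $T\ge1$.
This is smaller than both upper bounds of \citet[Sections~2.2 and~2.3]{bcc}.
For $0<\lambda<1/2$, they obtain a bound of order
$L^{8/3}\lambda^{-16/3}T^{2/3}(\log T)^{1/3}$ with a zooming algorithm. For
$1/2\le\lambda<1$, they obtain $2^8(1+L)T^{2/3}\log(eT)$ with a scouting
algorithm. Our algorithm replaces both.

Theorem~\ref{thm:lower} gives the lower bound $T^{2/3}/12000$ for
$\lambda\in[0,1]$, $L\ge16$ and $T\ge27$. It implies the bound $T^{2/3}/12800$
of \citet[Section~2.4]{bcc}, stated for $L\ge20$ and $T\ge32$.

We thus recover all three of their theorems on bounded densities. The only
outside tools are McDiarmid's inequality and textbook facts on distribution
functions and relative entropy. Their axiomatic characterization and their
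linear lower bound without densities are separate results, which we do not
revisit.

\subsection{Techniques and challenges}

The expected reward of a price depends on the acceptance probabilities at all
other prices, including those that are costly to post. \citet{bcc} express this
dependence by an integral against the kernel $\partial_x\partial_yM_\lambda$,
and estimate the integral by evaluating the kernel at random points. The kernel
is unbounded. For $\lambda<1/2$, they therefore center and truncate the
integral, bound sums of kernel values over a multiscale partition, and prove
concentration for seven statistics.

We instead regard $M_\lambda$ as the distribution function of a probability
measure, and use the masses that this measure gives to the cells of a fixed
grid. The marginal masses $w_0,w_1,\dots$ sum to one and are nonincreasing, so
$w_i\le1/(1+i)$. This is all that we need to know about the singularity.

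Suppose that the surviving prices are $\Delta$-optimal, and that we post each
price at grid distance $d$ from them about $n/(1+d)$ times. A price $i$ steps
from a survivor then receives at least $nw_i$ samples. The plug-in estimate of
the survivor's reward is therefore as accurate as a mean of order $n$
independent rewards, even though distant acceptance probabilities are
individually known much less accurately. On the other hand, a price at distance
$d$ loses at most $(1+d)\Delta$ per round, by Lipschitz continuity. The factors
$1+d$ cancel, and every grid price costs at most about $n\Delta$, just as an arm
does in an ordinary bandit problem.

For the lower bound, \citet{bcc} use five towers per trader and locate the
optimal prices of every perturbed instance with the help of a table of reward
values. We bound the \emph{sum} of the gaps under two opposite perturbations.
The perturbation cancels in this sum, so only an optimal price of the
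unperturbed instance has to be examined, and we do not need to know its value.

\subsection{Model and objectives}

We keep the notation of \citet{bcc}. For $L\ge1$, let $\mathcal D_L$ be the set
of laws of pairs $(S,B)$ of independent $[0,1]$-valued random variables whose
densities are at most $L$. The pairs $(S_t,B_t)$ are i.i.d.\ with an unknown
law $\nu\in\mathcal D_L$. An algorithm $\alpha$ selects $P_t$ from its past
observations, possibly at random, and then receives the bits
$Y_t:=\I\{S_t\le P_t\}$ and $Z_t:=\I\{P_t\le B_t\}$. The acceptance
probabilities $F_S(x):=\Prob(S\le x)$ and $F_B^\circ(x):=\Prob(B\ge x)$ are
$L$-Lipschitz on $\mathbb R$. The reward and its expectation are
\[
\gft_\lambda(p,s,b):=\I\{s\le p\le b\}M_\lambda(p-s,b-p),
\qquad
G_\lambda(p):=\E[\gft_\lambda(p,S,B)].
\]
With $G_\lambda^\star:=\sup_{p\in[0,1]}G_\lambda(p)$, the regret is
\[
R_\lambda^\nu(\alpha,T):=
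\E\left[\sum_{t=1}^T\bigl(G_\lambda^\star-G_\lambda(P_t)\bigr)\right].
\]

Throughout, $\lambda\in[0,1]$. The mean $M_\lambda$ is continuous, symmetric,
nondecreasing and homogeneous of degree one, and it lies between $\min\{x,y\}$
and $(x+y)/2$. For $x,y>0$, differentiating \eqref{eq:mean} gives
\begin{equation}\label{eq:derivative}
\partial_xM_\lambda(x,y)
=\frac12\left(\frac{M_\lambda(x,y)}{x}\right)^{1-\lambda}
=\frac12M_\lambda(1,y/x)^{1-\lambda},
\end{equation}
which is nonincreasing in $x$ and nondecreasing in $y$.

\subsection{Related work}

The closest work is \citet{bcc}, and we borrow from its proofs. It introduced
the idea of continuing to sample rejected prices, more sparsely when they are
worse, so that an epoch of accuracy $\Delta$ costs
$\widetilde O(\Delta^{-2})$. A sampling density at least inversely proportional
to distance is implicit in its layer comparison lemma; we take that relation as
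the definition of the algorithm. Our lower bound keeps its reflected marginals,
its affine perturbation of the seller, and its use of \eqref{eq:derivative} to
compare a price with its reflection.

Formulas expressing the expected reward through acceptance probabilities are
due to \citet{mor} for $\lambda=1$, \citet{fair} for $\lambda=-\infty$,
\citet{bck} for $\lambda\le0$, and \citet{bcc} for $0<\lambda\le1$.
Lemma~\ref{lem:representation} is a probabilistic form of the last of these.
An auxiliary random variable already appears in the formula of \citet{mor}, who
obtain the rate $\Theta(T^{2/3})$ at $\lambda=1$ with no logarithmic factor.
The use of McDiarmid's inequality for double sums of seller and buyer bits
comes from \citet{bck}.

On the bandit side, phased elimination goes back to \citet{evendar} and
\citet{auer}, and fixed grids for Lipschitz rewards were analyzed by
\citet{kleinberg}. Our sampling rule is a relative of the inverse gap weighting
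of \citet{abe}. In bilateral trade with one-bit feedback, \citet{chen} also use
an elimination algorithm that plays actions outside its candidate set. The
lower bound follows the revealing-action argument of partial monitoring
\citep{cls}, as do those of \citet{mor}, \citet{bck} and \citet{bcc}.

\section{Main regret results under bounded densities}

\subsection{Representation lemma}

\begin{lemma}[Representation lemma; proved in Appendix~\ref{app:representation}]
\label{lem:representation}
There is a random vector $(U,V)\in[0,1]^2$ such that
$\Prob(U\le x,\,V\le y)=M_\lambda(x,y)$ for all $x,y\in[0,1]$. For every
$p\in[0,1]$,
\begin{equation}\label{eq:representation}
G_\lambda(p)=\E\bigl[F_S(p-U)\,F_B^\circ(p+V)\bigr].
\end{equation}
\end{lemma}

\subsection{Upper bound for \texorpdfstring{$\lambda\in[0,1]$}{lambda in [0,1]}}
\label{sec:upper}

\subsubsection{Preliminaries}

Set
\begin{equation}\label{eq:parameters}
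\ell:=\log(eT),\qquad
\eps:=5\left(\frac{L\ell}{T}\right)^{1/3},\qquad
K:=\left\lceil\frac L\eps\right\rceil,\qquad
\Delta_m:=2^{-m},\qquad
n_m:=\frac{64\ell}{\Delta_m^2},
\end{equation}
and let $m_T$ be the least integer $m\ge0$ with $\Delta_m\le\eps$. We only post
the prices $k/K$ with $k\in[K]:=\{1,\dots,K\}$.

Round $(U,V)$ down to the grid, and write
\[
\mu_{ij}:=\Prob\bigl(\lfloor KU\rfloor=i,\ \lfloor KV\rfloor=j\bigr),
\qquad
w_i:=\sum_{j\ge0}\mu_{ij}=\sum_{j\ge0}\mu_{ji}.
\]
These weights depend only on $\lambda$ and $K$, so the learner knows them. For
$k\in[K]$, the rounded version of \eqref{eq:representation} and its gap are
\begin{equation}\label{eq:g}
g(k):=\sum_{i=0}^{k-1}\sum_{j=0}^{K-k}\mu_{ij}\,
F_S\!\left(\frac{k-i}{K}\right)F_B^\circ\!\left(\frac{k+j}{K}\right),
\qquad
\gamma(k):=\max_{a\in[K]}g(a)-g(k).
\end{equation}
Both take values in $[0,1]$.

\subsubsection{The algorithm}

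Algorithm~\ref{alg:main} maintains a nonempty set $A_m\subseteq[K]$ of active
indices. In each epoch it posts every grid price, active or not, a number of
times determined by the distance $d_m(k):=\min_{a\in A_m}|k-a|$. It halts as
soon as $T$ prices have been posted.

\begin{algorithm}[htb]
\caption{\textsc{Elimination with inverse-distance sampling}}
\label{alg:main}
\KwIn{Horizon $T\ge1$, order $\lambda\in[0,1]$, density bound $L\ge1$.}
Set the parameters by \eqref{eq:parameters}, and let $A_0\leftarrow[K]$\;
\For{$m=0,\dots,m_T-1$}{
  For each $k\in[K]$, post $k/K$ for
  $N_m(k):=\lceil n_m/(1+d_m(k))\rceil$ rounds\;
  For each $k\in A_m$, compute $\widehat g_m(k)$ by \eqref{eq:estimator}\;
  $A_{m+1}\leftarrow\{k\in A_m:\
  \widehat g_m(k)\ge\max_{a\in A_m}\widehat g_m(a)-\Delta_m/4\}$\;
}
Post $(\min A_{m_T})/K$ in all remaining rounds\;
\end{algorithm}

\subsubsection{The estimation procedure}

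Let $\overline Y_m(k)$ and $\overline Z_m(k)$ be the averages of the seller
bits and of the buyer bits received at the price $k/K$ during epoch $m$. We
substitute them into \eqref{eq:g}:
\begin{equation}\label{eq:estimator}
\widehat g_m(k):=\sum_{i=0}^{k-1}\sum_{j=0}^{K-k}\mu_{ij}\,
\overline Y_m(k-i)\,\overline Z_m(k+j).
\end{equation}

\subsubsection{Regret upper bound}

\begin{theorem}[Regret upper bound; proved in Appendix~\ref{app:upper}]
\label{thm:upper}
Let $\lambda\in[0,1]$, $L\ge1$ and $T\ge1$, and let $\alpha$ be
Algorithm~\ref{alg:main}. For every $\nu\in\mathcal D_L$,
\[
R_\lambda^\nu(\alpha,T)\le31\,T^{2/3}\bigl(L\log(eT)\bigr)^{1/3}.
\]
\end{theorem}

\begin{remark}[Unknown density bound]
If the algorithm is run with $1$ in place of the true bound $L$, the inequality
$L/K\le\eps$ used in Lemma~\ref{lem:regret} becomes $L/K\le L\eps$. This
multiplies the bound of that lemma by at most $L$, so the regret is at most
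$31L\,T^{2/3}(\log(eT))^{1/3}$.
\end{remark}

\subsection{Lower bound for \texorpdfstring{$\lambda\in[0,1]$}{lambda in [0,1]}}

\begin{theorem}[Regret lower bound; proved in Appendix~\ref{app:lower}]
\label{thm:lower}
Let $\lambda\in[0,1]$, $L\ge16$ and $T\ge27$. Every algorithm $\alpha$,
randomized or not, satisfies
\[
R_\lambda^\nu(\alpha,T)\ge\frac{T^{2/3}}{12000}
\]
for some $\nu\in\mathcal D_L$.
\end{theorem}

\section{Conclusions}

The rate $\widetilde\Theta(T^{2/3})$ holds uniformly from Nash fairness to
efficiency, and the order $\lambda=1/2$ plays no special role in attaining it.
The upper bound uses only that the score is a continuous symmetric distribution
function on the unit square with concave marginals. Concavity makes the
influence of a price decay at least as fast as the inverse of its distance,
while bounded densities make its cost grow at most linearly. Our argument does
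not decide whether the factor $(\log T)^{1/3}$ is needed for $\lambda<1$.

\section*{AI Disclosure}

This paper, including its proofs, was produced by an AI system (Claude). It has
not been refereed.

\appendix

\section{Proof of Lemma~\ref{lem:representation}}
\label{app:representation}

\begin{proof}
Let $\Phi(x,y):=M_\lambda(x\wedge1,y\wedge1)$ for $x,y\ge0$, and
$\Phi(x,y):=0$ otherwise. This function is right-continuous and nondecreasing
in each variable, and it equals $1$ on $[1,\infty)^2$. It is thus the
distribution function of a vector $(U,V)\in[0,1]^2$ provided that it gives
nonnegative mass to rectangles, that is, provided that
$y\mapsto\Phi(x',y)-\Phi(x,y)$ is nondecreasing whenever $x<x'$.

For $x<0$, this map is $\Phi(x',\cdot)$. For $x\ge0$, it vanishes on
$(-\infty,0)$, is nonnegative and continuous on $[0,\infty)$, and for $y>0$
equals $\int_{x\wedge1}^{x'\wedge1}\partial_xM_\lambda(u,y\wedge1)\dd u$, which
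is nondecreasing in $y$ by \eqref{eq:derivative}. So $(U,V)$ exists.

Take $(U,V)$ independent of $(S,B)$. Since
$\gft_\lambda(p,s,b)=\Phi(p-s,b-p)$, we have
$G_\lambda(p)=\Prob(S\le p-U,\ B\ge p+V)$. Conditioning on $(U,V)$ and using
the independence of $S$ and $B$ gives \eqref{eq:representation}.
\end{proof}

\section{Proofs for Section~\ref{sec:upper}}
\label{app:upper}

If $\eps\ge1$, the regret is at most $T\le\eps T$ and Theorem~\ref{thm:upper}
holds. Assume from now on that $\eps<1$, so that
\begin{equation}\label{eq:sizes}
K\le2L/\eps
\qquad\text{and}\qquad
1\le m_T\le2^{m_T-1}<1/\eps.
\end{equation}
For the analysis we let all $m_T$ epochs finish, even beyond round $T$. This
does not affect the first $T$ prices.

\subsection{Basic properties of the discretization}

\begin{lemma}[Discretization]
\label{lem:grid}
For all $i\ge0$ and $k,k'\in[K]$,
\[
\textup{(a)}\ \ w_i\le\frac1{1+i},
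\qquad
\textup{(b)}\ \ |g(k)-g(k')|\le\frac LK|k-k'|,
\qquad
\textup{(c)}\ \ G_\lambda^\star-G_\lambda(k/K)\le\gamma(k)+\frac{3L}K.
\]
\end{lemma}

\begin{proof}
(a) On $[0,1]$, the distribution function of $U$ is $h:=M_\lambda(\cdot,1)$. It
is continuous there, and concave by \eqref{eq:derivative}. We have
$w_0=h(1/K)\ge h(1/K)-h(0)$, then $w_i=h((i+1)/K)-h(i/K)$ for $1\le i<K$, and
$w_i=0$ for $i\ge K$. Hence $(w_i)$ is nonincreasing, and
$(1+i)w_i\le w_0+\dots+w_i\le1$.

(b) Since $F_S$ vanishes on $(-\infty,0]$ and $F_B^\circ$ on $[1,\infty)$, the
number $g(k)$ is the right-hand side of \eqref{eq:representation} at $p=k/K$,
with $U$ and $V$ rounded down to multiples of $1/K$. For fixed $u,v$, the
product $F_S(p-u)F_B^\circ(p+v)$ is $L$-Lipschitz in $p$, because its factors
are $L$-Lipschitz, lie in $[0,1]$ and move in opposite directions. Averaging
proves (b), and also shows that $G_\lambda$ is $L$-Lipschitz.

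(c) The rounding increases each factor by at most $L/K$, so
$G_\lambda(k/K)\le g(k)\le G_\lambda(k/K)+2L/K$. Every price is within $1/K$ of
a grid price, so $G_\lambda^\star\le\max_ag(a)+L/K$. Subtracting
$G_\lambda(k/K)\ge g(k)-2L/K$ gives (c).
\end{proof}

\subsection{The good event}

We use the inequality of \citet{mcdiarmid}: if $X$ is a function of finitely
many independent variables, and changing the $r$-th variable alone changes $X$
by at most $c_r$, then $\Prob(|X-\E X|\ge x)\le2\exp(-2x^2/\sum_rc_r^2)$ for
all $x>0$.

Let $\mathcal E$ be the event that $|\widehat g_m(k)-g(k)|\le\Delta_m/8$ for
all $m<m_T$ and $k\in A_m$.

\begin{lemma}[Concentration]
\label{lem:concentration}
We have $\Prob(\mathcal E^c)\le m_TK/T$.
\end{lemma}

\begin{proof}
Condition on the history before epoch $m$, and fix $k\in A_m$. The prices of
the epoch are now determined. Since sellers and buyers are independent, all the
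bits of the epoch are mutually independent, including the two bits of a single
round. In particular, $\widehat g_m(k)$ has mean $g(k)$.

Let $0\le i<k$. As $k$ is active, $d_m(k-i)\le i$, and
Lemma~\ref{lem:grid}(a) gives
\[
N_m(k-i)\ge\frac{n_m}{1+i}\ge n_mw_i.
\]
The averages $\overline Z_m$ lie in $[0,1]$, so changing one of the $N_m(k-i)$
seller bits at index $k-i$ changes \eqref{eq:estimator} by at most
$w_i/N_m(k-i)$. Seller bits at indices above $k$ have no effect. The squares of
these bounds sum to
\[
\sum_{i=0}^{k-1}\frac{w_i^2}{N_m(k-i)}
\le\sum_{i=0}^{k-1}\frac{w_i}{n_m}\le\frac1{n_m}.
\]
The same holds for the buyer bits, at the indices $k+j$. By McDiarmid's
inequality, the error at $k$ exceeds $\Delta_m/8$ with conditional probability
at most $2\exp(-n_m\Delta_m^2/64)=2e^{-\ell}\le1/T$. A union bound over $k$ and
$m$ finishes the proof.
\end{proof}

\subsection{Regret analysis under the good event}

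\begin{lemma}[Regret on the good event]
\label{lem:regret}
On $\mathcal E$, we have
$\sum_{t=1}^T\bigl(G_\lambda^\star-G_\lambda(P_t)\bigr)
\le130K\ell/\eps+4\eps T$.
\end{lemma}

\begin{proof}
Let $k^\star$ maximize $g$. We first show by induction on $m\le m_T$ that
$k^\star\in A_m$ and that $\gamma\le\Delta_m$ on $A_m$. This is clear for
$m=0$. If it holds for some $m<m_T$, then on $\mathcal E$,
\[
\widehat g_m(k^\star)-\widehat g_m(k)\ge\gamma(k)-\Delta_m/4
\qquad\text{for all }k\in A_m.
\]
Thus $k^\star$ is kept, and every $k\in A_m$ with $\gamma(k)>\Delta_m/2$ is
removed, as required.

Now take $m<m_T$ and any $k\in[K]$. Compare $k$ with its nearest active index.
Since $L/K\le\eps<\Delta_m$, Lemma~\ref{lem:grid}(b) gives
$\gamma(k)\le(1+d_m(k))\Delta_m$. Therefore
\[
N_m(k)\gamma(k)
\le\gamma(k)+\frac{n_m\gamma(k)}{1+d_m(k)}
\le1+n_m\Delta_m
\le65\,\ell\,2^m.
\]
Summing over $k$ and $m$ and using \eqref{eq:sizes}, the gaps $\gamma$ incurred
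in the epochs total at most $130K\ell/\eps$. Each later round has gap at most
$\Delta_{m_T}\le\eps$. By Lemma~\ref{lem:grid}(c), passing from $\gamma$ to the
true gap adds at most $3\eps$ in each of the $T$ rounds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}
By Lemma~\ref{lem:concentration} and \eqref{eq:sizes}, the event $\mathcal E^c$
contributes at most $T\,\Prob(\mathcal E^c)\le K/\eps$ to the regret. With
Lemma~\ref{lem:regret} and $K\le2L/\eps$, we get
\[
R_\lambda^\nu(\alpha,T)
\le\frac{262L\ell}{\eps^2}+4\eps T
=\left(\frac{262}{25}+20\right)(L\ell)^{1/3}T^{2/3}
\le31(L\ell)^{1/3}T^{2/3}.
\qedhere
\]
\end{proof}

\section{Two-tower revealing-action lower bound}
\label{app:lower}

\subsection{The two-tower construction}

Let $F_0$ be the distribution function of the density
\[
f_0:=4\,\I_{[0,\,1/20]}+16\,\I_{[1/2,\,11/20]}.
\]
The buyer has the reflected density $f_0(1-\cdot)$, which puts mass $4/5$ on
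$[9/20,1/2]$ and mass $1/5$ on $[19/20,1]$. Let $\Xinfo:=[0,1/40]$, and let
$\varphi(s):=\min\{s,1/40-s\}$ on $\Xinfo$ and $\varphi(s):=0$ elsewhere. This
tent function has height $1/80$ and integral $1/6400$.

For $|\theta|\le4$, let $\nu_\theta$ pair this buyer with an independent seller
whose distribution function is $F_\theta:=F_0+\theta\varphi$. The seller's
density $f_0+\theta\varphi'$ takes values in $[0,16]$, so
$\nu_\theta\in\mathcal D_{16}$. Write $G_{\lambda,\theta}$ for the expected
reward under $\nu_\theta$. It is continuous by \eqref{eq:representation}, and
we set $\rho_\theta(p):=\max G_{\lambda,\theta}-G_{\lambda,\theta}(p)$.

\subsection{The deterministic reward inequalities}

\begin{lemma}[Reward margins]
\label{lem:margins}
\textup{(a)} If $|\theta|\le4$ and $p\in\Xinfo$, then $\rho_\theta(p)\ge1/100$.

\noindent
\textup{(b)} If $0\le\theta\le4$ and $p\in[0,1]$, then
$\rho_\theta(p)+\rho_{-\theta}(p)\ge\theta/64000$.
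\end{lemma}

\begin{proof}
(a) With probability $1/5$ we have $S\le1/20$, and then both traders gain at
least $1/5$ at the price $1/4$. Hence
\begin{equation}\label{eq:optimum}
\max G_{\lambda,\theta}\ge1/25.
\end{equation}
For $p\in\Xinfo$, the bound $\gft_\lambda(p,s,b)\le\I\{s\le p\}\,b/2$ gives
\[
G_{\lambda,\theta}(p)\le F_\theta(1/40)\,\frac{\E[B]}2
\le\frac1{10}\cdot\frac3{10}=\frac1{25}-\frac1{100}.
\]

(b) Under $\nu_0$, the pairs $(S,B)$ and $(1-B,1-S)$ have the same law, so
$G_{\lambda,0}$ is symmetric about $1/2$. It therefore has maximizers $q$ and
$1-q$ with $q\le1/2$, and $q>1/40$ by (a). Write
\[
G_{\lambda,\theta}=G_{\lambda,0}+\theta D,
\qquad
D(p):=\int_0^{1/40}\varphi'(s)\,\E[\gft_\lambda(p,s,B)]\dd s.
\]
For every $p\in[0,1]$,
\[
\rho_\theta(p)+\rho_{-\theta}(p)
\ge G_{\lambda,\theta}(q)+G_{\lambda,-\theta}(1-q)-2G_{\lambda,0}(p)
\ge\theta\bigl(D(q)-D(1-q)\bigr).
\]
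It remains to prove that $D(q)-D(1-q)\ge1/64000$.

For $p>1/40$, integration by parts gives
\[
D(p)=\int_0^{1/40}\varphi(s)\,\E[\kappa(p,s,B)]\dd s,
\qquad
\kappa(p,s,b):=\I\{b>p\}\,\partial_xM_\lambda(p-s,b-p).
\]
By \eqref{eq:derivative}, $\kappa$ is nonincreasing in $p$, so
$\kappa(q,s,b)-\kappa(1-q,s,b)\ge0$ for every $b$. When $q<b<1/2$, the second
term vanishes, and \eqref{eq:derivative} bounds the first:
\[
\kappa(q,s,b)\ge\partial_xM_\lambda(q,b-q)
\ge\tfrac12\bigl(2M_\lambda(q,b-q)\bigr)^{1-\lambda}
\ge M_\lambda(q,b-q)=\gft_\lambda(q,0,b).
\]
Here we used $q\le1/2$ and then $2M_\lambda(q,b-q)\le b\le1$. Consequently,
\[
D(q)-D(1-q)\ge\frac{\beta}{6400},
\qquad\text{where}\quad
\beta:=\E\bigl[\I\{B<1/2\}\,\gft_\lambda(q,0,B)\bigr].
\]
Finally, the reward is nonincreasing in the seller's valuation and never
exceeds $1/2$. So \eqref{eq:optimum} gives
\[
\frac1{25}\le G_{\lambda,0}(q)\le F_0(q)\,\E[\gft_\lambda(q,0,B)]
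\le\frac15\left(\beta+\frac15\cdot\frac12\right),
\]
that is, $\beta\ge1/10$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We use three standard facts \citep[Chapters~14 and~15]{ls}: the chain rule for
relative entropy, Pinsker's inequality $\TV\le\sqrt{\KL/2}$, and the bound
$\kl(a,b)\le(a-b)^2/(b(1-b))$ on the relative entropy between Bernoulli laws of
means $a\in[0,1]$ and $b\in(0,1)$.

\begin{proof}
Fix $\alpha$ and let $\theta:=12\,T^{-1/3}$, which is at most $4$ since
$T\ge27$. Under $\nu_\sigma$, let $\Prob_\sigma$ be the law of the history
$(P_t,Y_t,Z_t)_{t\le T}$ and let $R_\sigma$ be the regret. Suppose, for a
contradiction, that $R_\sigma<T^{2/3}/12000$ for both
$\sigma\in\{\theta,-\theta\}$.

For these $\sigma$, we have $F_\sigma(p)=F_0(p)$ unless $0<p<1/40$. In that
range, $F_0(p)=4p\le1/10$ and $\varphi(p)^2\le p/80$, so
\[
\kl\bigl(F_\sigma(p),F_0(p)\bigr)
\le\frac{\theta^2\varphi(p)^2}{4p\cdot(9/10)}\le\frac{\theta^2}{288}.
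\]
Given the price, the buyer's bit is independent of the seller's and has the
same law in all the instances. By Lemma~\ref{lem:margins}(a), the expected
number of prices posted in $\Xinfo$ under $\nu_\sigma$ is at most
$100R_\sigma$. The chain rule thus yields
\[
\KL(\Prob_\sigma\,\|\,\Prob_0)
=\E_\sigma\left[\sum_{t=1}^T\kl\bigl(F_\sigma(P_t),F_0(P_t)\bigr)\right]
\le\frac{\theta^2}{288}\cdot100R_\sigma\le\frac1{240}.
\]
By Pinsker's inequality, $\TV(\Prob_\sigma,\Prob_0)\le1/20$ for both signs, and
hence $\TV(\Prob_\theta,\Prob_{-\theta})\le1/10$. In other words, the minimum
$Q:=\Prob_\theta\wedge\Prob_{-\theta}$ of the two measures has mass at least
$9/10$. Since gaps are nonnegative, Lemma~\ref{lem:margins}(b) gives
\[
R_\theta+R_{-\theta}
\ge\int\sum_{t=1}^T\bigl(\rho_\theta(P_t)+\rho_{-\theta}(P_t)\bigr)\dd Q
\ge\frac9{10}\cdot\frac{12\,T^{2/3}}{64000}
>\frac{T^{2/3}}{6000}.
\]
This is a contradiction. As
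$\nu_{\pm\theta}\in\mathcal D_{16}\subseteq\mathcal D_L$, the theorem follows.
\end{proof}

\end{document}
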